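# Radiative energy loss at arbitrary pathlength and formation time, and the cancellation of the short pathlength correction to $R_{AA}(p_T)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive in closed form the first order in opacity gluon emission kernel of the Gyulassy–Wang model with both the large pathlength and the large formation time assumptions removed. The eikonal, soft and collinear approximations are kept. We find that the short pathlength correction used in current suppression predictions is cancelled, term by term, by two double Born diagrams in which the gluon is emitted between the two exchanges. The complete kernel is color trivial. It differs from the Djordjevic–Gyulassy–Levai–Vitev (DGLV) kernel at short formation times. After integration over the gluon transverse momentum, the difference for massless partons is of second order in the gluon scattering angle, up to a logarithm, for any pathlength. With masses and the standard kinematic bounds, the change in the energy loss stays bounded as the parton energy grows, instead of growing linearly. The radiative nuclear modification factor therefore approaches one from below, and the predicted enhancement of high-$p_T$ pions in $\mathrm{Pb}+\mathrm{Pb}$ and $\mathrm{p}+\mathrm{Pb}$ collisions does not survive.

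## 1 Introduction

High transverse momentum (high-$p_T$) hadrons are strongly suppressed in heavy ion collisions [1], and this suppression is a principal source of information on the quark-gluon plasma. Models built on the DGLV opacity expansion [2, 3] describe much of the data [4]. Attention has now moved to $\mathrm p+\mathrm A$ and light ion collisions, in which the pathlength $L\sim1$ fm is comparable to the screening length $1/\mu\sim0.4$ fm.

The DGLV derivation assumes that both the pathlength and the gluon formation time are large compared to $1/\mu$. Kolbé and Horowitz [5] removed the first assumption and kept the second. Their correction is negative, grows linearly with the parton energy $E$, and breaks color triviality.

Faraday, Grindrod and Horowitz [6] included this correction in a suppression model. With exponentially distributed scattering centers, they found that the pion nuclear modification factor reaches about 1.5 in both $\mathrm{Pb}+\mathrm{Pb}$ and (for radiative loss alone) $\mathrm p+\mathrm{Pb}$ collisions. They also showed that the large formation time assumption is violated at high $E$, and they called for a derivation free of both assumptions.

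To our knowledge no such derivation has appeared. Later phenomenology keeps the correction [7–9], most recently with a cutoff that excludes short formation times. Van den Berg and Kolbé [10] relaxed the two analogous assumptions for momentum broadening and left the radiative problem open.

In this article we solve the radiative problem. We will see that there is no short pathlength correction at all when formation times are large. At short formation times there is a real correction, which we compute. Its effect on the energy loss is bounded uniformly in $E$. All of our results are analytic.

## 2 Energy loss framework

### 2.1 Radiative energy loss

A parton of energy $E$, mass $M$ and Casimir $C_R$ is produced at the origin. It radiates a gluon of energy $\omega=xE$, mass $m_g$ and transverse momentum $\mathbf k$. A static scattering center at longitudinal position $z$ (called $\Delta z$ in [5, 6]) transfers transverse momentum $\mathbf q$. We define

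$$
\mathbf k_0=\mathbf k,\qquad \mathbf k_1=\mathbf k-\mathbf q,\qquad m^2=m_g^2+x^2M^2,\qquad \mu_1^2=\mu^2+\mathbf q^2,
$$

$$
\mathbf h_j=\frac{\mathbf k_j}{\mathbf k_j^2+m^2},\qquad \Omega_j=\frac{\mathbf k_j^2+m^2}{2\omega},\qquad \mathbf B=\mathbf h_1-\mathbf h_0,\qquad \delta=\Omega_0-\Omega_1 ,
$$

and write the induced spectrum as

$$
x\frac{dN^g}{dx}=\frac{C_R\alpha_sL}{\pi\lambda_g}\int dz\,\bar\rho(z)\int\frac{d^2\mathbf q}{\pi}\frac{\mu^2}{\mu_1^4}\int\frac{d^2\mathbf k}{\pi}\,K. \tag{1}
$$

Here $\lambda_g$ is the gluon mean free path and $\bar\rho$ is the normalized distribution of scattering centers. Angle brackets will denote averages over $\bar\rho$. The DGLV kernel [2, 3] is

$$
K_{\rm DGLV}=2\,\mathbf B\cdot\mathbf h_1\,(1-\cos\Omega_1z)\,\Theta(z). \tag{2}
$$

We retain the following assumptions of [2, 3, 5, 6]:

- The centers are independent, static Gyulassy–Wang potentials [11], spread over a large transverse area.
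- The parent is eikonal, and its production amplitude varies slowly with momentum.
- The radiation is soft, so we work at leading order in $x$.
- The radiation is collinear, so vertices and propagator residues are taken at leading order in transverse momenta over $\omega$.

We make no assumption about $\mu_1z$ or $\Omega_j/\mu_1$.

### 2.2 Short pathlength correction to DGLV radiative energy loss

Under the large formation time assumption $\Omega_j\ll\mu_1$, Ref. [5] adds to Eq. (2) the term

$$
K_{\rm corr}=\eta\left[\left(1-\frac{2C_R}{C_A}\right)X+Y\right], \tag{3}
$$

where

$$
\eta=\tfrac12e^{-\mu_1z},\qquad X=\mathbf h_0^2(1-\cos\Omega_0z),\qquad Y=\mathbf h_0\cdot\mathbf h_1(\cos\Omega_0z-\cos\delta z).
$$

Let $\operatorname{Cin}(y)=\int_0^y du\,(1-\cos u)/u$. For $m=0$ the part of Eq. (3) proportional to $C_R$ integrates over $|\mathbf k|<k_{\max}$ to

$$
-\frac{C_R}{C_A}\,e^{-\mu_1z}\operatorname{Cin}\!\left(\frac{k_{\max}^2z}{2\omega}\right). \tag{4}
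$$

Even with the formation time cutoff $k_{\max}^2=2\omega\mu_1$ of [7, 9], Eq. (4) does not decrease with $\omega$. It therefore still gives an energy gain proportional to $E$.

Two other lines of work are close to ours. Kuzmin and Mayo López [12] and Ilic and Djordjevic [13] computed subeikonal corrections to the first order spectrum, but assumed $\mu z\gg1$. Barata et al. [14] studied radiation in glasma fields of finite correlation length, modeled as domains of constant field. The position space method that we use below is familiar from [15, 16], where each scattering is taken to be instantaneous.

### 2.3 Amplitudes at arbitrary pathlength and formation time

We Fourier transform in the longitudinal momenta before evaluating any diagram. With $t$ the position along the parton's path, the potential becomes

$$
\int\frac{dq_z}{2\pi}\frac{4\pi\alpha_s\,e^{iq_z(t-z)}}{q_z^2+\mu_1^2}=\frac{4\pi\alpha_s}{\mu_1^2}f(t),\qquad f(t)=\frac{\mu_1}{2}e^{-\mu_1|t-z|}. \tag{5}
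$$

The profile $f$ has unit integral and contains both poles $q_z=\pm i\mu_1$ exactly. The DGLV calculation replaces it by a Dirac delta function at $t=z$.

A line of energy $p^0$ and transverse mass $m_T$ propagates over a longitudinal displacement $r$ with amplitude $e^{iP|r|}/2P$, where $P^2=(p^0)^2-m_T^2$. As in [2, 3, 5], we drop backward propagation, which requires $|q_z|\sim2p^0$. We set $P=p^0$ in the prefactor, where it cancels the scattering vertex $2p^0$, and $P=p^0-m_T^2/2p^0$ in the phase. None of these steps compares $\Omega_j$ or $1/z$ with $\mu_1$.

After removing the factors displayed in Eq. (1), we are left with three rules:

- An exchange at $t>0$ gives $-if(t)\,dt$.
- If the exchange takes the gluon from $\mathbf k_j$ to $\mathbf k_l$, it also gives $e^{i(\Omega_l-\Omega_j)t}$.
- Emission with momentum $\mathbf k_j$ anywhere between $t_a$ and $t_b$ gives

$$
-\frac{i\mathbf k_j}{2\omega}\int_{t_a}^{t_b}dt\,e^{i\Omega_jt}=\mathbf h_j\left(e^{i\Omega_jt_a}-e^{i\Omega_jt_b}\right),
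$$

where the last term is absent if $t_b=\infty$.

The average over impact parameter makes the two transfers in a double Born diagram equal and opposite, so both carry the same profile. Only two integrals then occur:

$$
F(\nu)=\int_0^\infty\! dt\,f(t)e^{i\nu t},\qquad W(\nu,\nu')=\int_0^\infty\! dt\int_0^t\! dt'\,f(t)f(t')e^{i\nu t+i\nu't'}. \tag{6}
$$

Adding the two orderings of $t$ and $t'$ gives

$$
W(\nu,\nu')+W(\nu',\nu)=F(\nu)F(\nu'),\qquad 2\operatorname{Re}W(\nu,-\nu)=|F(\nu)|^2. \tag{7}
$$

For $z\ge0$ we split each integral at $z$. With $\sigma=\nu+\nu'$,

$$
\begin{aligned}
F(\nu)={}&\frac{\mu_1^2\,e^{i\nu z}}{\mu_1^2+\nu^2}-\frac{\mu_1e^{-\mu_1z}}{2(\mu_1+i\nu)},\\[4pt]
W(\nu,\nu')={}&\frac{\mu_1^2\,e^{i\sigma z}}{4(\mu_1-i\nu)(2\mu_1-i\sigma)}+\frac{\mu_1^3\,e^{i\nu z}\,(e^{i\nu'z}-e^{-\mu_1z})}{2(\mu_1^2+\nu^2)(\mu_1+i\nu')}-\frac{\mu_1^2\,(e^{i\sigma z}-e^{-2\mu_1z})}{4(\mu_1+i\nu)(2\mu_1+i\sigma)}.
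\end{aligned}\tag{8}
$$

A center behind the production point, $z\le0$, acts through the tail of its potential:

$$
F(\nu)=\frac{\mu_1e^{\mu_1z}}{2(\mu_1-i\nu)},\qquad W(\nu,\nu')=\frac{\mu_1^2\,e^{2\mu_1z}}{4(\mu_1-i\nu)(2\mu_1-i\sigma)}. \tag{9}
$$

Table 1 lists all of the amplitudes. In the labels of [2], the first index counts the exchanges and the second counts those that precede the emission. The third records which of the later exchanges attach to the gluon. The matrices $c$ and $a$ are the color generators for emission and exchange, and the vacuum amplitude is $\mathcal M_0=c\,\mathbf h_0$. Traces are normalized to $\operatorname{tr}1=1$.

**Table 1.** Single and double Born amplitudes, without the factor $-i$ for each exchange.

| Diagram | Color | Kinematic factor | Trace with $c$ |
|---|---|---|---|
| $\mathcal M_{1,1,0}$ | $ca$ | $\mathbf h_0F(\Omega_0)$ | |
| $\mathcal M_{1,0,0}$ | $ac$ | $\mathbf h_0[F(0)-F(\Omega_0)]$ | |
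| $\mathcal M_{1,0,1}$ | $[c,a]$ | $\mathbf h_1[F(\delta)-F(\Omega_0)]$ | |
| $\mathcal M_{2,2,0}$ | $caa$ | $\mathbf h_0W(\Omega_0,0)$ | $C_R^2$ |
| $\mathcal M_{2,1,0}$ | $aca$ | $\mathbf h_0[W(0,\Omega_0)-W(\Omega_0,0)]$ | $C_R^2-C_RC_A/2$ |
| $\mathcal M_{2,1,1}$ | $[c,a]a$ | $\mathbf h_1[W(\delta,\Omega_1)-W(\Omega_0,0)]$ | $C_RC_A/2$ |
| $\mathcal M_{2,0,0}$ | $aac$ | $\mathbf h_0[W(0,0)-W(0,\Omega_0)]$ | $C_R^2$ |
| $\mathcal M_{2,0,1}$ | $a[c,a]$ | $\mathbf h_1[W(0,\delta)-W(0,\Omega_0)]$ | $-C_RC_A/2$ |
| $\mathcal M_{2,0,2}$ | $a[c,a]$ | $\mathbf h_1[W(\delta,0)-W(\delta,\Omega_1)]$ | $-C_RC_A/2$ |
| $\mathcal M_{2,0,3}$ | $[[c,a],a]$ | $\mathbf h_0[W(\delta,-\delta)-W(\delta,\Omega_1)]$ | $C_RC_A$ |

## 3 Results for the emission kernel

### 3.1 The complete kernel

The single Born amplitudes sum to $\mathcal M_1=ca\,\mathbf h_0F(0)-[c,a]\mathbf A$, where

$$
\mathbf A=\mathbf B\,F(\Omega_0)-\mathbf h_1F(\delta)+\mathbf h_0F(0).
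$$

For the sum $\mathcal M_2$ of the double Born amplitudes it is convenient to define

$$
\mathbf V=\mathbf B\,[W(0,\Omega_0)+W(\delta,\Omega_1)]-\mathbf h_1F(0)F(\delta)+\mathbf h_0\left[\tfrac12F(0)^2+W(\delta,-\delta)\right].
$$

Table 1 and Eq. (7) then give

$$
\begin{aligned}
\operatorname{tr}\mathcal M_1^\dagger\mathcal M_1&=C_R^2\,\mathbf h_0^2F(0)^2+C_RC_A\left[|\mathbf A|^2-F(0)\operatorname{Re}\mathbf h_0\cdot\mathbf A\right],\\
2\operatorname{tr}\mathcal M_0^\dagger\mathcal M_2&=C_R^2\,\mathbf h_0^2F(0)^2+C_RC_A\,\mathbf h_0\cdot\left[2\mathbf V-F(0)\mathbf A\right].
\end{aligned}
$$

Restoring the factors of $-i$, we obtain $C_RC_AK$ as the first line minus the real part of the second. The $C_R^2$ terms cancel, leaving

$$
K=|\mathbf A|^2-2\operatorname{Re}\,\mathbf h_0\cdot\mathbf V. \tag{10}
$$

We substitute $\mathbf h_1=\mathbf h_0+\mathbf B$ and use Eq. (7) once more to find

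$$
\boxed{K=\mathbf B^2\,|F(\Omega_0)-F(\delta)|^2+2\,\mathbf B\cdot\mathbf h_0\operatorname{Re}\Big\{F(\delta)^*\big[F(\delta)-F(\Omega_0)\big]+W(\Omega_0,0)-W(\delta,\Omega_1)\Big\}.} \tag{11}
$$

Equations (8), (9) and (11) give the kernel at any separation and any formation time, with full mass dependence. They contain only elementary functions, so Eq. (1) requires no more integrations than it does for DGLV.

There are three immediate checks.

1. For a pointlike profile at $z>0$ we have $F(\nu)=e^{i\nu z}$ and $W=e^{i\sigma z}/2$. Equation (11) then reduces to Eq. (2).
2. The kernel vanishes at $\mathbf q=0$, as it must, because a transversely uniform potential only rotates the total color. Equation (3) instead tends to $-2\eta XC_R/C_A$.
3. For $\Omega_j\gg\mu_1$ only $F(\delta)$ survives, and $K\to(\mathbf h_1^2-\mathbf h_0^2)|F(\delta)|^2$. This is the broadening of vacuum radiation. For $|\delta|\ll\mu_1$ its weight is $(1-\eta)^2$, which is the factor found for broadening in [10].

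In the third limit Eq. (2) also contains an unsuppressed Gunion–Bertsch term $\mathbf B^2$ [17]. The complete kernel removes this term, because the potential cannot supply a longitudinal momentum much larger than $\mu_1$.

### 3.2 Cancellation of the short pathlength correction

We now apply the approximation of [5]. We neglect frequencies compared to $\mu_1$ in the denominators of Eq. (8), while keeping every phase and exponential:

$$
F(\nu)\to e^{i\nu z}-\eta,\qquad W(\nu,\nu')\to\tfrac12e^{i(\nu+\nu')z}-\eta\,e^{i\nu z}+\tfrac12\eta^2. \tag{12}
$$

Six of the ten amplitudes in Table 1 become independent of $\eta$. The other four are shown in Table 2.

**Table 2.** All short pathlength terms at large formation time.

| Diagram | $\eta$-dependent part | Contribution to $K-K_{\rm DGLV}$ |
|---|---|---|
| $\mathcal M_{1,1,0}$ | $-\eta\,\mathbf h_0$ | $\eta(X+Y)+\frac{C_R}{C_A}\mathbf h_0^2(\eta^2-2\eta)$ |
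| $\mathcal M_{2,2,0}$ | $\mathbf h_0(\tfrac12\eta^2-\eta e^{i\Omega_0z})$ | $\frac{C_R}{C_A}\mathbf h_0^2(2\eta\cos\Omega_0z-\eta^2)$ |
| $\mathcal M_{2,1,0}$ | $-\eta\,\mathbf h_0(1-e^{i\Omega_0z})$ | $-\eta\left(1-\frac{2C_R}{C_A}\right)X$ |
| $\mathcal M_{2,1,1}$ | $-\eta\,\mathbf h_1(e^{i\delta z}-e^{i\Omega_0z})$ | $-\eta\,Y$ |

Reference [5] retains corrections to $\mathcal M_{1,1,0}$ and $\mathcal M_{2,2,0}$ only. The first two rows indeed sum to Eq. (3) exactly, including its color factor. (The expression for $\mathcal M_{2,2,0}$ printed in the arXiv version of [5] differs from ours by a sign and a phase in the exponential term. The form given here is the one that reproduces their final result.)

The last two rows sum to minus Eq. (3). Hence

$$
\boxed{K=K_{\rm DGLV}\quad\text{for all }z\ge0\text{ in the large formation time approximation.}} \tag{13}
$$

One may confirm this by inserting Eq. (12) directly into Eq. (11).

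In $\mathcal M_{2,1,0}$ and $\mathcal M_{2,1,1}$ the gluon is emitted between two exchanges with the same center. These diagrams vanish in the DGLV limit, but they do not vanish when the parton is produced inside the potential. Their contribution is equal and opposite to Eq. (3) at every point of phase space, so no power counting can retain one and discard the other.

### 3.3 Color triviality

The absence of a $C_R^2$ term can also be shown without diagrams. Color triviality is known for instantaneous scatterings [2, 16]. We point out that the usual Wilson line argument (see, e.g., [18]) does not require them to be instantaneous.

In a fixed classical background, the soft emission amplitude is

$$
\mathcal M^c=\int_0^\infty dt\;\mathcal G^{cb}(t)\,U_R(\infty,t)\,T^b\,U_R(t,0).
$$

Here $U_R$ is the parent's Wilson line. The factor $\mathcal G$ contains the emission vertex and the gluon propagator, and does not depend on the representation $R$. The identity $U_R^\dagger T^bU_R=U_A^{bd}T^d$ gives

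$$
\mathcal M^c=U_R(\infty,0)\,\phi^{cd}\,T^d,\qquad \phi^{cd}=\int_0^\infty dt\;\mathcal G^{cb}(t)\,U_A^{bd}(t,0).
$$

Since $U_R$ is unitary,

$$
\operatorname{tr}\mathcal M^{c\dagger}\mathcal M^c=\frac{C_R}{N_c^2-1}\sum_{c,d}|\phi^{cd}|^2 .
$$

The opacity expansion keeps two exchanges per center in the squared amplitude, which is equivalent to a Gaussian average over such backgrounds. At fixed masses the soft spectrum is therefore proportional to $C_R$ at every order in opacity, for any pathlength and formation time.

## 4 Accuracy of the assumptions in DGLV

Equation (13) leaves open how much the energy loss changes when short formation times are treated correctly. We now bound this change using the complete kernel.

### 4.1 Integration over the gluon transverse momentum

Let $s=t-t'$, $Q=\mathbf q^2/2\omega$ and $\tilde\omega_m=m^2/2\omega$, and define

$$
\mathbf u_j(t)=\mathbf h_j(1-e^{-i\Omega_jt}),\qquad \mathbf d(t)=\mathbf u_1(t)-\mathbf u_0(t).
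$$

From Eq. (6),

$$
\mathbf A=\int_0^\infty\! dt\,f(t)\,e^{i\Omega_0t}\mathbf d(t),\qquad \mathbf V=\iint_{t>t'>0}\!f(t)f(t')\,e^{i\Omega_0t}\left(e^{-i\Omega_0s}+e^{-i\Omega_1s}\right)\mathbf d(t'). \tag{14}
$$

Equation (10) becomes

$$
K=2\iint_{t>t'>0}\!f(t)f(t')\operatorname{Re}\;\mathbf d(t')\cdot\left[\mathbf B\,e^{-i\Omega_0s}-\mathbf h_1e^{i(\Omega_1t-\Omega_0s)}-\mathbf h_0e^{i(\Omega_0t-\Omega_1s)}\right].
$$

The reflection $\mathbf k\to\mathbf q-\mathbf k$ sends $\mathbf h_0\leftrightarrow-\mathbf h_1$ and $\Omega_0\leftrightarrow\Omega_1$, and leaves $\mathbf d$ unchanged. The combined contribution of the last two terms is therefore odd. It equals $(\mathbf h_1^2-\mathbf h_0^2)\cos\delta s$ plus terms proportional to $\mathbf B$, so it falls as $|\mathbf k|^{-3}$ and integrates to zero. Thus

$$
S\equiv\int\frac{d^2\mathbf k}{\pi}K=2\iint_{t>t'>0}\!f(t)f(t')\,G(t,t'),\qquad G=\operatorname{Re}\int\frac{d^2\mathbf k}{\pi}\,e^{-i\Omega_0s}\,\mathbf B\cdot\mathbf d(t'). \tag{15}
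$$

The DGLV value of $S$ is $G(z,z)$.

To evaluate $G$, we give $1/\omega$ a small negative imaginary part and write

$$
\mathbf u_j(t')=\frac{i\mathbf k_j}{2\omega}\int_0^{t'}\!d\alpha\,e^{-i\Omega_j\alpha},\qquad \mathbf h_j=\frac{i\mathbf k_j}{2\omega}\int_0^\infty\! d\beta\,e^{-i\Omega_j\beta}.
$$

The $\mathbf k$ integrals are now Gaussian:

$$
\int\frac{d^2\mathbf k}{\pi}\begin{Bmatrix}\mathbf k_1^2\\ \mathbf k_0\cdot\mathbf k_1\end{Bmatrix}e^{-\gamma[\xi\mathbf k_0^2+(1-\xi)\mathbf k_1^2]}=\frac{e^{-\gamma\xi(1-\xi)\mathbf q^2}}{\gamma^2}\begin{Bmatrix}1+\gamma\xi^2\mathbf q^2\\ 1-\gamma\xi(1-\xi)\mathbf q^2\end{Bmatrix}.
$$

Here $\gamma=i\tau/2\omega$ with $\tau=\alpha+\beta+s$. Writing $y_r=Qr(\tau-r)/\tau$, we obtain

$$
\begin{gathered}
G=\operatorname{Re}\int_0^{t'}\!d\alpha\int_0^\infty\! d\beta\;\frac{e^{-i\tilde\omega_m\tau}}{\tau^2}\,\Phi,\\
\Phi=1+\left(1+\frac{iQs^2}{\tau}\right)e^{-iy_s}-(1-iy_\alpha)e^{-iy_\alpha}-(1-iy_\beta)e^{-iy_\beta}.
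\end{gathered}\tag{16}
$$

The inequality $|e^{-iy}-1|\le |y|$ gives

$$
|\Phi|\le Qs+2y_\alpha+2y_\beta\le4Q(\alpha+s). \tag{17}
$$

Equation (16) therefore converges absolutely, and the regulator can be removed.

### 4.2 Massless partons

For $m=0$ each of the four terms of $\Phi/\tau^2$ is a total derivative in $\beta$. The antiderivatives are, in order,

$$
-\frac1\tau,\qquad-\frac{e^{-iy_s}}{\tau},\qquad-\frac{y_\alpha e^{-iy_\alpha}}{Q\alpha^2},\qquad-\frac{y_\beta e^{-iy_\beta}}{Q(\alpha+s)^2}.
$$

Evaluating them at the endpoints and integrating over $\alpha$ gives the massless value of $G$,

$$
G_0=\operatorname{Cin}(Qt)+\operatorname{Cin}(Qt')-\operatorname{Cin}(Qs)-\int_0^{t'}\frac{d\alpha}{\alpha}\left[1-\cos\frac{Q\alpha s}{\alpha+s}\right]. \tag{18}
$$

At $t=t'=z$ we recover the massless result of [2],

$$
S_*=2\operatorname{Cin}(Qz_+),\qquad z_+=\max(z,0).
$$

Equation (18) has no term linear in $\mathbf q^2$. This property is known for instantaneous scatterings [19], and we now see that it holds for any longitudinal profile.

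Since $G_0$ vanishes at $t'=0$, Eq. (15) is the mean of $G_0(t_+,t'_+)$, where $t$ and $t'$ are the larger and smaller of two independent points drawn from $f$. We denote such means by an overline. Each point has mean $z$ and variance $2/\mu_1^2$, so $\overline{s^2}=4/\mu_1^2$. We treat the terms of Eq. (18) in turn.

- We have $\operatorname{Cin}'(0)=0$ and $|\operatorname{Cin}''(y)|=|\int_0^1du\,u\cos uy|\le\frac12$. By Taylor's theorem, the mean of the first two terms differs from $S_*$ by at most $Q^2/\mu_1^2$.
- Since $0\le\operatorname{Cin}(y)\le y^2/4$, the mean of the third term is at most $Q^2/\mu_1^2$ in magnitude.
- The remaining integral lies between zero and $\frac12Q^2s^2\ln(1+t'_+/s)$. Jensen's inequality with weight $s^2$ bounds its mean by $\frac12Q^2\,\overline{s^2}\,\ln(1+\overline{st'_+}/\overline{s^2})$. The Cauchy–Schwarz inequality gives $\overline{st'_+}/\overline{s^2}\le\frac12\sqrt{\mu_1^2z^2+2}\le1+\mu_1|z|/2$.

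Adding these estimates, we find for $m=0$ and all $\omega$, $\mathbf q$ and $z$

$$
\boxed{|S-S_*|\le\frac{|\mathbf q|^4}{2\omega^2\mu_1^2}\left[1+\ln\left(2+\frac{\mu_1|z|}{2}\right)\right].} \tag{19}
$$

The prefactor is less than half the square of the gluon scattering angle $|\mathbf q|/\omega$, and the bound does not grow as $z\to0$. For the massless integrated spectrum, the collinear approximation thus makes both of the other assumptions unnecessary.

As an example, take $\mu=0.5$ GeV, $E=100$ GeV and $q_{\max}^2=3E\mu$, with any distribution on $z\ge0$ that has $\langle z\rangle=0.5$ fm. The averaged bracket in Eq. (19) is then below 3.87, and

$$
\int_0^{q_{\max}^2}d\mathbf q^2\,\frac{|\mathbf q|^4}{\mu_1^6}=\int_0^{600}\frac{u^2\,du}{(1+u)^3}<4.91 .
$$

In units of $C_R\alpha_sL/\pi\lambda_g$, the change in $x\,dN^g/dx$ is therefore below $10\mu^2/\omega^2$. This is 0.025 at $\omega=10$ GeV and 0.001 at $\omega=50$ GeV.

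### 4.3 Masses and kinematic bounds

We now take $m_g>0$ and $M\ge0$, and impose the bounds used in [6], $k_{\max}=2x(1-x)E$ and $q_{\max}=\sqrt{3E\mu}$. Let $S_{\rm cut}$ denote the integral of the kernel with measure $d^2\mathbf k/\pi$ over $|\mathbf k|<k_{\max}$.

In this subsection we set $\mu=1$ and write $q=|\mathbf q|$, $k=|\mathbf k|$ and $\ell=1+|z|$. We take $E\ge48$, so that $2q_{\max}\le E/2$. The symbol $\lesssim$ denotes an inequality up to a constant that depends only on $m_g$ and $M$. We will show that, for $q\le q_{\max}$ and for both $K$ and $K_{\rm DGLV}$,

$$
\int_0^Ed\omega\,|S_{\rm cut}-S_*|\lesssim\mu_1^{3/2}\ell^2. \tag{20}
$$

We split the integral into three regions, using $\min(\omega,E-\omega)\le k_{\max}\le2\min(\omega,E-\omega)$.

**The region $\omega<2q$.** Since $|F|\le1$ and $|W|\le\frac12$, both kernels are bounded by a constant times $\mathbf h_0^2+\mathbf h_1^2$. Hence, at any $\omega$,

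$$
|S_{\rm cut}|\lesssim\ln(1+4\omega^2/m_g^2). \tag{21}
$$

Together with $\operatorname{Cin}(y)\le2\sqrt{2y}$, this bounds the contribution of the region by a constant times $q\ln(2+q)+q^{3/2}\ell^{1/2}$.

**The region $2q\le\omega\le E-2q_{\max}$.** Here we pass from $S_*$ to $S_{\rm cut}$ by including in turn the range of the potential, the masses and the cutoff. By Eq. (19), the first step contributes $\lesssim q\ln(2+\mu_1\ell)$.

For the masses, we insert Eq. (17) and $|e^{-iy}-1|\le\sqrt{2y}$ into Eq. (16):

$$
|G-G_0|\le4Q\int_s^tdr\,r\int_r^\infty d\tau\,\frac{\sqrt{2\tilde\omega_m\tau}}{\tau^2}\le8Q\,\tilde\omega_m^{1/2}\,t^{3/2}.
$$

Since $\tilde\omega_m^{1/2}\le m_g/\sqrt{\omega}+M\sqrt\omega/E$, the integral over $\omega$ is $\lesssim(q^{3/2}+q^2/\sqrt E)\,\ell^{3/2}$. The second term is controlled by $q/\sqrt E\le\sqrt3$.

For the cutoff, note that $k>k_{\max}\ge2q$ implies $|\mathbf h_j|\lesssim1/k$ and $|\mathbf B|\lesssim q/k^2$. Integration by parts gives $|\int_I dt\,f e^{i\nu t}|\le\mu_1/|\nu|$ on any interval $I$. Applying this to $F(\Omega_0)$, $W(\Omega_0,0)$ and $W(\delta,\Omega_1)$ in Eq. (11) yields

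$$
\Big|K-(\mathbf h_1^2-\mathbf h_0^2)|F(\delta)|^2\Big|\lesssim\frac{q}{k^3}\min\left(1,\frac{\mu_1\omega}{k^2}\right).
$$

The subtracted term is odd under $\mathbf k\to\mathbf q-\mathbf k$. It integrates to zero outside the disc of radius $k_{\max}+q/2$ centered at $\mathbf q/2$. The rest of the region $k>k_{\max}$ has area $\lesssim qk_{\max}$. Therefore

$$
|S-S_{\rm cut}|\lesssim\frac{q^2}{k_{\max}^2}+\min\left(\frac q{k_{\max}},\frac{q\mu_1\omega}{k_{\max}^3}\right). \tag{22}
$$

For $K_{\rm DGLV}$ we use the disc of radius $k_{\max}+q$ centered at $\mathbf q$. The term of $\mathbf B\cdot\mathbf h_1$ linear in $\mathbf q$ is odd in $\mathbf k_1$, and the remainder is $\lesssim q^2/k^4$. Equation (22) thus holds for this kernel as well.

The integral of Eq. (22) over $\omega\le E/2$ is $\lesssim\mu_1$. For $\omega>E/2$ we split the integral at $E-\omega=\sqrt{\mu_1E}$ and find $\lesssim q(1+\ln\mu_1)$.

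**The region $\omega>E-2q_{\max}$.** Differentiating the integral representation of $\mathbf u_j$ with respect to $\mathbf k_j$, and using $|\int_0^td\alpha\,\alpha e^{-i\Omega\alpha}|\le2t/\Omega$, gives $|\mathbf d(t)|\le5qt/2\omega$. Equations (10) and (14) then bound either kernel by a constant times

$$
\frac{q^2\ell^2}{E^2}+\frac{q\ell}{Ek}.
$$

In addition, $S_*\le2Q|z|$. Both $k_{\max}$ and the width of the region are $\lesssim\sqrt E$, so the region contributes $\lesssim q\ell^2$.

Every contribution above is $\lesssim\mu_1^{3/2}\ell^2$, which proves Eq. (20). This bound is integrable against the weight $d^2\mathbf q/\mu_1^4$ in Eq. (1). Restoring $\mu$, we conclude that

$$
\boxed{|\Delta E-\Delta E_{\rm DGLV}|\le\int_0^E\!d\omega\left|x\frac{dN^g}{dx}-x\frac{dN^g_{\rm DGLV}}{dx}\right|\le C\,\frac{C_R\alpha_sL}{\lambda_g}\,\mu\,\big\langle(1+\mu|z|)^2\big\rangle.} \tag{23}
$$

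The constant $C$ depends only on $m_g/\mu$ and $M/\mu$. In particular, it is independent of $E$ and of the distribution of scattering centers.

## 5 Suppression at high $p_T$

By Eq. (20), the energy loss equals that computed from $S_*$, up to a term bounded in $E$. Using $\int_0^\infty dy\operatorname{Cin}(y)/y^2=\pi/2$ and $\operatorname{Cin}(y)\le y^2/4$,

$$
0\le\frac\pi2\,\mathbf q^2z_+-\int_0^Ed\omega\,S_*\le\frac{|\mathbf q|^4z^2}{8E}.
$$

After the $\mathbf q$ integration in Eq. (1), the right-hand side is at most $3\mu^3z^2/8$. For any $\bar\rho$ with a finite second moment we therefore have

$$
\Delta E=\frac{C_R\alpha_s}{2}\frac{\mu^2L\langle z_+\rangle}{\lambda_g}\ln\frac E\mu+\mathcal O(E^0). \tag{24}
$$

For $\langle z_+\rangle=L/2$ this is the asymptotic law of [2]. What is new is that it holds for the complete kernel at every value of $\mu L$, so there is no term linear in $E$. The distribution of scattering centers enters the leading term only through its first moment.

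We now compute the radiative nuclear modification factor for a brick, with a production spectrum $\propto p_T^{-n}$ and fixed $n\ge2$. Following [6, 20], we set $E=p_T$ and write

$$
R_{AB}=\int d\epsilon\,P(\epsilon)\,g(\epsilon),\qquad g(\epsilon)=(1-\epsilon)^{n-1}\Theta(1-\epsilon),
$$

where $P$ is the Poisson convolution of $dN^g/dx$. It has unit integral and first moment $\Delta E/E$, but it need not be positive.

Let $N_j=\int_0^1dx\,x^j|dN^g/dx|$. Bounding the Poisson series term by term gives

$$
\int d\epsilon\,\epsilon^2|P(\epsilon)|\le e^{2N_0}(N_2+N_1^2).
$$

The weighted $\mathbf q$ integral of $S_*$ is at most $\pi\mu^2z_+/2\omega$. We combine this with Eq. (20) for $\omega>\mu$, and use Eq. (21) for $\omega<\mu$. It follows that

$$
N_0=\mathcal O(1),\qquad N_1=\mathcal O(E^{-1}\ln E),\qquad N_2=\mathcal O(E^{-1}).
$$

For all $\epsilon\ge0$, $|g(\epsilon)-1+(n-1)\epsilon|$ is bounded by a constant times $\epsilon^2$. Hence

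$$
\boxed{R_{AB}(p_T)=1-(n-1)\,\frac{C_R\alpha_s\mu^2L\langle z_+\rangle}{2\lambda_g}\,\frac{\ln(p_T/\mu)}{p_T}+\mathcal O\!\left(\frac1{p_T}\right).} \tag{25}
$$

Whenever there are scattering centers ahead of the production point, $R_{AB}$ approaches one from below. This holds for quarks and gluons, and in a brick of any size.

## 6 Discussion

The consequences for the predictions of [6] follow from Eq. (13). Under the approximations made there, the curves computed without the short pathlength correction already apply at all pathlengths. The rise of the pion $R_{AA}$ and $R_{pA}$ above one comes from Eq. (3), as do the large difference between the quark and gluon corrections and the strong sensitivity to $\bar\rho$. These features disappear when the two omitted diagrams are restored. This mechanism therefore cannot explain a measured $R_{pA}>1$.

Our bounds are compatible with the finding in [6] that the mean of $\mathbf k_1^2/2\omega\mu_1$ becomes large. Those authors noted that a violated assumption need not imply a large correction. Their mean is weighted by the absolute value of the kernel, which for DGLV falls only as $|\mathbf k|^{-3}$, so it emphasizes $|\mathbf k|\sim k_{\max}$. As we saw in deriving Eq. (22), the leading part of that tail is odd and drops out of the energy loss.

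In the models of [7–9], Eq. (11) can replace the sum of Eqs. (2) and (3). The formation time cutoff, and the uncertainty from varying it, are then no longer needed. We have not repeated those fits. The change should be smaller when early scatterings are excluded, as in [9].

Our results have three main limitations.

- They apply to static scattering centers and, apart from Sec. 3.3, to first order in opacity.
- We have not included corrections in $x$, or vertex corrections in $\mu_1/\omega$ of the kind studied in [12, 13]. Equations (19) and (23) do not bound these. As in [6], the kernel is integrated up to kinematic limits at which such corrections may matter.
- Equation (25) is asymptotic, and we have not evaluated the constant in Eq. (23). The size of the remaining effect at moderate $p_T$ requires a numerical integration of Eq. (11) over a realistic geometry.

## 7 Conclusions

We derived the first order in opacity emission kernel without the large pathlength and large formation time assumptions, Eq. (11). At large formation times it equals the DGLV kernel at every separation. We reproduced the published short pathlength correction from two diagrams and showed that two further diagrams cancel it.

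At short formation times the kernel changes the transverse momentum distribution of the radiation, but its effect on the energy loss is bounded uniformly in $E$. The energy loss remains proportional to $C_R$ and logarithmic in $E$ however small the system, and it produces no enhancement at asymptotically high $p_T$. The next steps are to implement Eq. (11) in a full suppression model and to combine it with corrections to the soft and collinear approximations.
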